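# Operator Canonical Moments and Characterization of the Function Systems Admitting Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matricial Hausdorff moment sequences are known to be parametrized by canonical moments which range over matricial intervals. We extend this parametrization, degenerate cases included, to operator-valued measures and to a class of piecewise rational function systems modelled on graphs. Conversely, every system with dense linear span on a compact metric space which admits canonical moments for $2\times2$ matrix measures belongs to this class. The spaces carrying such a system turn out to be exactly the graph-like ones. Every compact subset of the real axis is among them.

**Keywords:** Moments of operator-valued measures, canonical moments, operator intervals, shorted operators, graph-like spaces.

## 1 Introduction

Fritzsche, Kirstein, and Mädler described the power moment sequences of $q\times q$ matrix measures on $[\alpha,\beta]$ in two steps. They showed in [9] that the possible values of the next moment always form an interval in the Löwner order. Recording the position of each moment in its interval, they obtained in [10, Thm. 6.30] a bijection between all moment sequences and a set of sequences of canonical moments. The aim of this paper is to find out how far this theorem extends when $\mathbb C^q$ is replaced by a Hilbert space, $[\alpha,\beta]$ by a compact metric space, and the powers by arbitrary continuous functions.

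We first recall the background. Scalar canonical moments were developed by Skibinsky and others, see [4], and the scalar theory of generalized moments is presented in [17]. In the scalar case the next moment ranges over an interval for every function system, simply by convexity. Dette and Studden [5] introduced matrix canonical moments for interior points of the moment space on $[0,1]$. The restriction to interior points was removed in [10], and this led to Schur type algorithms in [11, 12]. For operator power moments on an interval, the basic tools go back to Kreĭn [16] and Ando [2].

Recent work beyond power moments on intervals concerns solvability and positivity certificates. Sun and Zalar [19] treat an interval together with a point, Jindal and Zalar [14] treat compact semialgebraic subsets of $\mathbb R$, and Zalar and Zobovič [21] treat rational moments on the line and the half-line. A related rigidity theorem for matrix cones over polyhedra is due to Fritz, Netzer, and Thom [8]. We know of no earlier determination of the systems which admit matricial canonical moments.

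The material is arranged in the following way. Section 2 states the problem. In Section 3 we introduce *graph systems* and prove a solvability criterion for them. In Section 4 we parametrize their operator moment sequences by canonical moments (Theorem 4.3). Sections 5 and 6 prepare the converse. Our main result, Theorem 7.2, says that a system with dense span admits canonical moments for $2\times2$ matrix measures only if it is a graph system. In Section 8 we pass to measures and identify the spaces which carry such a system (Theorem 8.3). Section 9 recovers the theorem of [10] as a special case, with its explicit recursion valid in every Hilbert space.

## 2 On generalized operator moment problems on compact spaces

Throughout, $X$ is a non-empty compact metric space, $\mathcal H\ne\{0\}$ is a complex Hilbert space, and $\kappa\in\mathbb N_0\cup\{\infty\}$. Operators are bounded, and $[A,B]$ is the set of Hermitian $Y$ with $A\le Y\le B$. An *$\mathcal H$-measure* is a weakly countably additive map from the Borel sets to the non-negative operators on $\mathcal H$. We write $\mathcal P_n$ for the real polynomials of degree at most $n$, and $\varepsilon_1,\varepsilon_2$ for the standard basis of $\mathbb C^2$. A *factor* is an $\ell\in\mathcal P_1$ which is positive on $[0,1]$.

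A *system* on $X$ is a sequence $(u_j)_{j=0}^\kappa$ of linearly independent continuous real functions with $u_0=1$. It is *complete* if its span is dense in $C(X,\mathbb R)$, that is, if measures are determined by their moments. Let $U_m=\operatorname{span}\{u_0,\dots,u_m\}$. Let $\mathcal F_m(\mathcal H)$ be the set of all sequences $(\int u_j\,d\mu)_{j=0}^m$, where $\mu$ is an $\mathcal H$-measure on $X$. We identify such a sequence with its *moment map* $f\mapsto\int f\,d\mu$ on $U_m$. For $m<\kappa$ and $s\in\mathcal F_m(\mathcal H)$, the *section*
$$E(s)=\{Y:(s_0,\dots,s_m,Y)\in\mathcal F_{m+1}(\mathcal H)\}$$
is non-empty.

**Definition 2.1.** A system has the *interval property for $\mathcal H$* if every section has the form $[A,B]$.

By Lemma A.2, this is exactly the condition under which each moment can be described by a canonical moment in the manner of [10].

**Problem.** Determine the systems with the interval property, and parametrize $\mathcal F_\kappa(\mathcal H)$ for them.

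**Remark 2.2.** An *order isomorphism* of function spaces is a linear bijection which preserves $1$ and preserves non-negativity in both directions. A matrix function $K$ is non-negative if and only if all the functions $h^*Kh$ are. By Lemma A.1, order isomorphisms therefore preserve moment maps. The same lemma shows that an infinite sequence is a moment sequence if all its truncations are.

## 3 Graph systems and their Hankel forms

**Definition 3.1.** A *graph* $\Gamma$ has finitely many vertices and edges. Each edge $e$ is a copy of $[0,1]$ joining two distinct vertices, and parallel edges are allowed. Each edge carries a *degree* $n_e\ge2$ and a *denominator* $w_e\in\mathcal P_{n_e-1}$ which is positive on $[0,1]$. Let $R(\Gamma)$ be the space of continuous real functions on $\Gamma$ whose restriction to each edge $e$ lies in $\mathcal P_{n_e}/w_e$. An edge is *even* if its degree is even. We call $\Gamma$ *admissible* if it has no cycle of even edges.

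**Remark 3.2.** On each edge, $R(\Gamma)$ contains the linear functions and $t(1-t)/w_e$. Hence every subgraph $T$ is the zero set of a non-negative function in $R(\Gamma)$. Moreover, every function in $R(T)$ extends to one in $R(\Gamma)$, with preservation of non-negativity.

A graph $\Gamma'$ arises from $\Gamma$ by a *move* in each of the following cases.

- *Splitting.* A vertex is replaced by two vertices $v',v''$, and its edge ends are distributed between them.
- *Insertion.* Two distinct vertices are joined by a new edge of degree $2$ whose denominator is a factor $\ell$.
- *Raising.* For one edge, $(n_e,w_e)$ is replaced by $(n_e+1,\ell w_e)$ with a factor $\ell$.

We regard $R(\Gamma)$ as a hyperplane in $R(\Gamma')$, by pull-back, by linear interpolation on the new edge, and by inclusion, respectively.

**Definition 3.3.** A system is a *graph system* if there are admissible graphs $\Gamma_m$ and order isomorphisms $U_m\to R(\Gamma_m)$ extending one another, where $\Gamma_0$ is a point and $\Gamma_{m+1}$ arises from $\Gamma_m$ by a move.

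For example, one splitting and one insertion, followed by raisings, give $U_m=\mathcal P_m/(\ell_2\cdots\ell_m)$ on $[0,1]$. The power moments correspond to $\ell_j=1$. Further examples are constructed in Section 8.

**Notation 3.4.** For an edge of degree $n$ and denominator $w$, let $(g_1,g_2)=(1,t(1-t))$ if $n$ is even and $(g_1,g_2)=(t,1-t)$ if $n$ is odd. Consider pairs $(p_1,p_2)$ of real polynomials with $g_ip_i^2\in\mathcal P_n$, and put
$$(p_1,p_2)\cdot(q_1,q_2)=(g_1p_1q_1+g_2p_2q_2)/w .$$
At each end $t\in\{0,1\}$ exactly one $g_i$ is non-zero. We call $p_i(t)/\sqrt{w(t)}$ the value of the pair at that end.

Let $W(\Gamma)$ be the space of families $\phi$ consisting of a real number $\phi(v)$ for each vertex and a pair for each edge, with matching values at all ends. Multiplying on vertices and edges, we get $\phi\cdot\psi\in R(\Gamma)$. For a linear map $L$ from $R(\Gamma)$ to the Hermitian operators, the *Hankel form* on $W(\Gamma)\otimes\mathcal H$ is
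$$H_L\Big[\sum_i\phi_i\otimes h_i\Big]=\sum_{i,j}\langle L(\phi_i\cdot\phi_j)h_j,h_i\rangle .$$

**Lemma 3.5.** *Let $\Gamma'$ arise by a move from an admissible graph $\Gamma$, and let $\nu$ be a linear functional on $R(\Gamma')$ with kernel $R(\Gamma)$. Then $W(\Gamma')=W_+\oplus W_-$ with $W_+\cdot W_-=0$, and there are non-zero linear functionals $\lambda_\pm$ on $W_\pm$ such that $\nu(\phi\cdot\psi)=\pm\lambda_\pm(\phi)\lambda_\pm(\psi)$ on $W_\pm$.*

*Proof.* The space $W(\Gamma')$ is a direct sum of subspaces with vanishing mutual products. Each even edge gives one summand, formed by its polynomials $p_2$. Each component of the subgraph consisting of all vertices and all even edges gives another. It is formed by the values at the vertices of that component and by the polynomials which supply these values.

For a splitting, $\nu$ is a multiple of $\delta_{v'}-\delta_{v''}$. Since $\Gamma$ is admissible, $v'$ and $v''$ lie in different components, and the assertion follows.

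For the other moves, $\nu(f)$ is a multiple of the value, at the zero of $\ell$, of the numerator of $f$ on the edge concerned. If $\ell$ is constant, this means the coefficient of the highest admitted power. As $g_1g_2=t(1-t)$, the terms $g_1p_1q_1$ and $g_2p_2q_2$ contribute with opposite signs. The polynomials $p_1$ and $p_2$ belong to different summands. This is clear if the new degree is even, and it follows from the admissibility of $\Gamma$ if the old degree is even. ∎

In this situation, let $L$ be defined on $R(\Gamma')$, and put
$$S_\pm[h]=\inf\{H_L[\xi]:\xi\in W_\pm\otimes\mathcal H,\ (\lambda_\pm\otimes I)\xi=h\}.$$
For Hermitian $Y$, Lemma 3.5 gives
$$H_{L+\nu Y}\ge0\iff -S_+[h]\le\langle Yh,h\rangle\le S_-[h]\quad\text{for all }h\in\mathcal H.\tag{3.1}$$
If $S_\pm[h]\ge-c\|h\|^2$ for some $c$, then $S_\pm$ are Hermitian operators by Lemma A.3.

The gluing argument in the next proof is akin to the completion of positive matrices with chordal pattern [13].

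**Proposition 3.6.** *Let $\Gamma$ be admissible. Then $L$ is a moment map on $R(\Gamma)$ if and only if $H_L\ge0$.*

*Proof.* The matrices $[\phi_i\cdot\phi_j]$ are pointwise non-negative, which gives necessity. Now let $H_L\ge0$.

Suppose first that no two edges meet, so that edges and isolated vertices can be treated separately. On an edge, the hypothesis says that the block Hankel matrices $[L(g_it^{j+k}/w)]_{j,k}$, $i=1,2$, are non-negative. For $\dim\mathcal H<\infty$, this is by [3] equivalent to the existence of a measure $\sigma$ on $[0,1]$ with power moments $L(t^j/w)$, $0\le j\le n$. Then $w\sigma$ represents $L$. The case of arbitrary $\mathcal H$ follows, because the condition of Lemma A.1 can be tested on finite-dimensional compressions.

We proceed by induction on the number of splittings needed to separate all edges. Let $\Gamma'$ be the result of the first one, which is again admissible, and extend $L$ arbitrarily to $R(\Gamma')$. Take $\nu=\delta_{v'}-\delta_{v''}$, $\lambda_+(\phi)=\phi(v')$ and $\lambda_-(\phi)=\phi(v'')$. The hypothesis says that $H_L[\xi_+]+H_L[\xi_-]\ge0$ whenever $(\lambda_+\otimes I)\xi_+=(\lambda_-\otimes I)\xi_-$.

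Choosing one of these vectors as $\phi\otimes h$ with fixed $\phi$, we get $S_\pm[h]\ge-c\|h\|^2$. Taking infima, we get $S_++S_-\ge0$. By (3.1) and the induction hypothesis, $L+\nu S_-$ has a representing measure on $\Gamma'$. Its image on $\Gamma$ represents $L$. ∎

## 4 The canonical moment parametrization

In this section a graph system is fixed. For $m<\kappa$ and $s\in\mathcal F_m(\mathcal H)$, extend the moment map to a map $L$ on $U_{m+1}$ by $L(u_{m+1})=0$. Let $\nu$ be the coefficient of $u_{m+1}$. We put
$$\mathfrak a_m=-S_+,\qquad\mathfrak b_m=S_-,\qquad\mathfrak d_m=\mathfrak b_m-\mathfrak a_m .$$
These quantities are built from $s_0,\dots,s_m$. For matrices, $S_\pm$ are generalized Schur complements.

**Theorem 4.1.** *The forms $\mathfrak a_m$ and $\mathfrak b_m$ are given by Hermitian operators, and $E(s)=[\mathfrak a_m,\mathfrak b_m]$.*

*Proof.* By Remark 2.2 and Proposition 3.6, $Y\in E(s)$ if and only if $H_{L+\nu Y}\ge0$. Since $E(s)\ne\emptyset$, the assertions follow from (3.1) and Lemma A.3. ∎

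**Definition 4.2.** Let $P_m$ be the orthogonal projection onto the closure of the range of $\mathfrak d_m$. The *canonical moments* of $s\in\mathcal F_\kappa(\mathcal H)$ are the unique non-negative operators $\mathfrak e_j$ with
$$s_0=\mathfrak e_0,\qquad s_j=\mathfrak a_{j-1}+\mathfrak d_{j-1}^{1/2}\,\mathfrak e_j\,\mathfrak d_{j-1}^{1/2},\qquad\mathfrak e_j\le P_{j-1}\quad(j\ge1).\tag{4.1}$$
Let $\mathcal E_\kappa(\mathcal H)$ be the set of all sequences $(\mathfrak e_j)_{j=0}^\kappa$ of non-negative operators for which the recursive construction of the $s_j$ by (4.1) meets the condition $\mathfrak e_j\le P_{j-1}$ at each step.

**Theorem 4.3.** *For every graph system and every Hilbert space $\mathcal H$, passing to canonical moments is a well-defined bijection $\mathcal F_\kappa(\mathcal H)\to\mathcal E_\kappa(\mathcal H)$.*

*Proof.* The set $\mathcal F_0(\mathcal H)$ consists of the non-negative operators. For $s\in\mathcal F_{j-1}(\mathcal H)$, Theorem 4.1 and Lemma A.2 show that (4.1) is a bijection between $[0,P_{j-1}]$ and $E(s)$. Induction, together with Remark 2.2 if $\kappa=\infty$, completes the proof. ∎

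## 5 Interval extensions of convex sets

We now turn to the converse. In this section and the next, $Q$ is a compact convex set of finite dimension, and interior points are understood relative to the affine hull. We write $\operatorname{Aff}(Q)$ for the real affine functions on $Q$, and $F(p)$ for the smallest face containing $p$.

Let $\hat Q\subset Q\times\mathbb R$ be compact and convex and project onto $Q$. Thus
$$\hat Q=\{(p,y):p\in Q,\ a(p)\le y\le b(p)\}$$
with $a$ convex and $b$ concave. Put $d=b-a$, and $\hat F=\hat Q\cap(F\times\mathbb R)$ for $F\subset Q$. We identify points with evaluation functionals and extend $a,b,d$ homogeneously to the cone over $Q$.

Measures are now $\mathbb C^2$-measures on $\hat Q$. By Carathéodory's theorem, we may take them to be finite sums of *atoms* $hh^*\delta_x$ with $h\ne0$. The *base moments* of a measure are its moment map $s$ on $\operatorname{Aff}(Q)$. Let $E(s)$ be the set of values $\int y\,d\mu$ of measures with base moments $s$.

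**Definition 5.1.** We call $\hat Q$ an *interval extension* of $Q$ if each $E(s)$ is an interval $[A(s),B(s)]$. The case $d\equiv0$ is allowed.

We assume from now on that $\hat Q$ is an interval extension.

**Remark 5.2.** This property is preserved when $y$ is replaced by $cy+f$ with $c\ne0$ and $f\in\operatorname{Aff}(Q)$. In particular, statements about $a$ have counterparts for $b$. If $F$ is a face, then $\hat F$ is an interval extension of $F$, because a scalar measure with barycenter in $F$ is carried by $F$. Finally, comparison of diagonal entries with those of diagonal measures gives
$$E(\operatorname{diag}(p,p'))=[\operatorname{diag}(a(p),a(p')),\ \operatorname{diag}(b(p),b(p'))].\tag{5.1}$$

**Lemma 5.3.** *Let $F$ be a face on which $d\not\equiv0$. Every $p'\in Q$ can be written as $p''+r$, with $p''$ in the cone over $F$ and $r$ in the cone over $Q$, so that $d(p'')=d(p')$ and $a(p')=a(p'')+a(r)$.*

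*Proof.* Choose $p\in F$ with $d(p)>0$. The largest modulus of an off-diagonal entry in (5.1) is $\frac12\sqrt{d(p)d(p')}$. Let $\mu$ attain it. The entry $\mu_{11}$, and hence $\mu_{12}$, is carried by $\hat F$. So the restriction of $\mu$ to $\hat F$ gives the same off-diagonal entry and has base moments $\operatorname{diag}(p,p'')$, where $p'=p''+r$ as required.

By (5.1), $d(p'')\ge d(p')$. On the other hand, $a(p')\le a(p'')+a(r)$ and $b(p')\ge b(p'')+b(r)$. Hence equality holds throughout. ∎

If $p'$ lies in a face, then $p''$ lies in the cone over that face. So the faces on which $d\not\equiv0$ are closed under intersection. If $d\not\equiv0$, there is a smallest one, which we call the *active face*.

**Lemma 5.4.** *Let $s$ be interior to the cone of base moments, and let $g\in\mathbb C^2$. Then there is an affine Hermitian matrix function $\Lambda$ on $Q$ such that $K=y\,gg^*-\Lambda$ is non-negative on $\hat Q$, and $K(x)h=0$ for every atom $hh^*\delta_x$ of a measure representing $(s,A(s))$.*

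*Proof.* The function $s'\mapsto g^*A(s')g=\min_{Y\in E(s')}g^*Yg$ is sublinear. It has a linear minorant which agrees with it at $s$. Write this minorant as $\int\operatorname{tr}(\Lambda\,d\mu)$. Applying the inequality to single atoms gives $K\ge0$. Equality at $s$ gives the second assertion. ∎

If $p_1,p_2$ are interior points of $Q$, then $\operatorname{diag}(p_1,p_2)$ is interior, since it annihilates no non-zero non-negative affine matrix function. Taking $g=(1,1)^T$ and passing to the real part, we obtain $f_{ij}=f_{ji}\in\operatorname{Aff}(Q)$ with
$$K=[\,y-f_{ij}\,]_{i,j=1}^2\ge0\ \text{ on }\hat Q,\qquad K(p_i,a(p_i))\,\varepsilon_i=0 .\tag{5.2}$$
Thus $f_{ii}$ supports $a$ at $p_i$, and $f_{12}$ agrees with $a$ at $p_1$ and $p_2$. This is a form of Kraus's condition for matrix convexity of order two [15]. Part (a) below is a familiar consequence of that condition.

**Lemma 5.5.**

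*(a) On the intersection of any line with the interior of $Q$, the function $a$ is differentiable, and it is either affine or strictly convex.*

*(b) Let $c\ne0$ and $f,f'\in\operatorname{Aff}(Q)$. If $cy+f$ and $cy+f'$ are non-negative on $\hat Q$ and have a common zero over $p$, then $f=f'$ on $F(p)$.*

*Proof.* Suppose that $a$ is affine on a segment of the line. Take $p_1$ inside this segment and $p_2$ arbitrary on the line. Then $K_{11}$, and hence $K_{12}$, vanishes on the graph of $a$ over the segment. Since $f_{12}(p_2)=a(p_2)$, the function $a$ is affine throughout.

Next, parametrize the line so that a given point is $0$, and take $p_{1,2}=\mp\epsilon$. By the one-sided continuity of the one-sided derivatives of $a$, both $K_{ii}(0,a(0))$ are $o(\epsilon)$. Hence so is $K_{12}(0,a(0))=a(0)-\frac12(a(\epsilon)+a(-\epsilon))$. This proves (a). Part (b) follows by applying (a) to the face $F(p)$. ∎

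We say that $\hat Q$ has a *cap* over a one-dimensional face $\sigma\cong[0,1]$ if $\hat\sigma$ is the convex hull of the graph of a non-affine function in $\mathcal P_2/\ell$, where $\ell$ is a factor. Then $\sigma$ is the active face, so there is at most one cap.

**Proposition 5.6.** *If an extreme point $\hat p$ of $\hat Q$ lies over a non-extreme point $p$, then $F(p)$ is a segment and $\hat Q$ has a cap over it.*

*Proof.* We may assume $Q=F(p)$ and $\hat p=(p,a(p))$. By Lemma 5.5, $a$ is strictly convex on every line through $p$. The same holds for all points of an open neighbourhood $O$ of $p$. Otherwise, a limit of lines on which $a$ is affine would pass through $p$.

*Step 1.* Suppose $\dim Q\ge2$. Choose interior base moments $s_k\to\operatorname{diag}(p,p)$ which have rank at least $3$ as real linear maps. Let $\mu_k$ represent $(s_k,A(s_k))$. By convexity, $A$ is continuous at interior points. Since $\hat p$ is extreme, it follows that $\mu_k\to I\delta_{\hat p}$ weakly.

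For large $k$, therefore, $\mu_k$ has atoms over points $p_1,p_2\in O$ with linearly independent vectors. After a congruence, these vectors are $\varepsilon_1,\varepsilon_2$. Apply Lemma 5.4 with $g=\varepsilon_1$. The function $K_{22}\in\operatorname{Aff}(Q)$ is non-negative and vanishes at the interior point $p_2$, so $K_{22}=K_{12}=0$.

If an atom over a point $p'$ has $h_1\ne0$, then $K_{11}$ vanishes there, as it does at the atom over $p_1$. Thus $a$ is affine on $[p_1,p']$, and $p'=p_1$. Likewise, $h_2\neq0$ implies $p'=p_2$. So $s_k$ has rank at most $2$, a contradiction.

*Step 2.* Now $Q=[0,1]$, the functions $a,b$ are continuous, $a$ is strictly convex, and $d>0$ on $(0,1)$. For $0<t_1<t_2<1$, take $K$ as in (5.2). Then
$$\det K=\ell(t)y-r(t),\qquad\ell=K_{11}-2K_{12}+K_{22}\in\mathcal P_1,\quad r\in\mathcal P_2 .$$
We have $\ell\ge0$ on $[0,1]$. At a zero of $\ell$ we would have $f_{11}=f_{12}=f_{22}$. But $f_{ii}$ and $f_{12}$ agree only at $t_i$, so $\ell$ is a factor.

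Let $z\in\mathbb R^2$ have non-zero entries and satisfy $zz^T\le\operatorname{diag}(d(t_1),d(t_2))$. By (5.1), some measure $\mu$ has the same base moments as $\mu_0=\sum_i\varepsilon_i\varepsilon_i^*\delta_{(t_i,a(t_i))}$ and satisfies $\int y\,d\mu=\int y\,d\mu_0+zz^T$. With $D=\operatorname{diag}(1/z_1,-1/z_2)$ we get
$$\int\operatorname{tr}(DKD\,d\mu)=\int\operatorname{tr}(DKD\,d\mu_0)+\big((1,1)Dz\big)^2=0 .$$
Hence $\det K=0$ at all atoms of $\mu$. These atoms do not all lie over $t_1$ and $t_2$, since otherwise $\int y\,d\mu=\int f_{12}\,d\mu$ would be diagonal. So $\det K$ has zeros in $\hat Q$ over three points $\tau_1<\tau_2<\tau_3$, among which are $t_1$ and $t_2$.

Choose any $t_1'\in(\tau_1,\tau_2)$ and $t_2'\in(\tau_2,\tau_3)$, and form $K'$ and $\ell'$ for this pair. Then $\ell'\det K-\ell\det K'$ is independent of $y$ and belongs to $\mathcal P_3$. It is non-positive at the $\tau_i$ and non-negative at the $t_i'$. Its divided difference at these five points is zero and is a sum of terms of one sign. So it vanishes at all five points, and $a(t_i')=r(t_i')/\ell(t_i')$.

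Thus $a=r/\ell$ on $[t_1,t_2]$. As $t_1,t_2$ are arbitrary, this rational function does not depend on them and equals $a$ on $[0,1]$. In particular, the atoms of $\mu$ lie on the graph of $a$, and hence below its chord $\chi$ over $[0,1]$. This gives $a(t_1)+z_1^2\le\chi(t_1)$. Letting $z_1^2\to d(t_1)$, we find $b\le\chi$. Concavity gives $b=\chi$. ∎

## 6 Rational arcs under interval extensions

**Definition 6.1.** Let $n\ge2$, and let $w\in\mathcal P_{n-1}$ be positive on $[0,1]$. A face $B$ of $Q$ is a *bridge of type $(n,w)$* if there are a curve $\gamma:[0,1]\to Q$ and compact convex sets $G_i\ni\gamma(i)$, $i=0,1$, with the following properties:

- $B=\operatorname{conv}(\gamma([0,1])\cup G_0\cup G_1)$;
- $f\mapsto(f\circ\gamma,f|_{G_0},f|_{G_1})$ maps $\operatorname{Aff}(B)$ onto the space of all triples in $\mathcal P_n/w\times\operatorname{Aff}(G_0)\times\operatorname{Aff}(G_1)$ whose values match at $\gamma(0)$ and $\gamma(1)$.

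We call the $G_i$ the *piers* and the points $\gamma(t)$, $0<t<1$, the *inner points*. For $k\in\mathcal P_n$, let $\tilde k$ be the affine function which is $k/w$ on the curve and constant on each pier.

The functions $\tilde k$ with $k=t$, $1-t$ and $(t-t_0)^2$ show that the piers are disjoint faces and that inner points are extreme. If a pier is replaced by one of its faces containing $\gamma(i)$, we again get a bridge. To see this, expose the face step by step and extend the exposing functions by zero. A cap is a bridge in $\hat Q$ of type $(2,\ell)$ with one-point piers.

We call a polynomial *principal* if it has the form $t^i(1-t)^j\prod_r(t-t_r)^2$ with $i,j\in\{0,1\}$ and distinct $t_r\in(0,1)$. It divides every polynomial which is non-negative on $[0,1]$ and vanishes at its zeros. A point of a compact convex set $G$ is *singular in $G$* if it is not extreme or is an inner point of a bridge in $G$.

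**Lemma 6.2.** *Let $x$ be singular in $G$. Then there are a face $G'\ni x$, distinct non-negative $g,g'\in\operatorname{Aff}(G')$ with $g(x)=g'(x)=1$, and a finite set $Z$ of common zeros of $g,g'$ such that $Z\cup\{x\}$ lies in no proper face of $G'$.*

*Proof.* If $x$ is not extreme, take $G'=F(x)$, $Z=\emptyset$, $g=1$ and a non-constant $g'$.

If $x=\gamma(t_0)$ is an inner point, let $G'$ be the bridge with piers $F(\gamma(0))$ and $F(\gamma(1))$. Choose a principal $k$ of degree $n-1$ with $k(t_0)\ne0$, and let $Z$ consist of its zeros on the curve. Let $g,g'$ be suitable multiples of $\widetilde{tk}$ and $\widetilde{(1-t)k}$. A non-negative affine function which vanishes on $Z\cup\{x\}$ has a numerator divisible by $(t-t_0)^2k$. So it vanishes on the curve, and then on the piers. ∎

**Proposition 6.3.** *Let $B$ be a bridge of type $(n,w)$ in $Q$. Then $d=0$ at its inner points, and their lifts extend to a continuous curve $\hat\gamma$. The set*
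$$B'=\operatorname{conv}(\hat\gamma([0,1])\cup\hat G_0\cup\hat G_1)$$
*is a bridge in $\hat Q$, either of type $(n,w)$ or of type $(n+1,\ell w)$ with a factor $\ell$. In the second case, $d=0$ on both piers, $\hat B$ contains no cap, and $\gamma(i)$ is not singular in $G_i$ for $i=0,1$.*

In the second case we say that $B$ is *raised*.

*Proof.* We may assume $Q=B$.

*Step 1.* Let $N(t)=(1,t)^T$. Obtain $\Phi$ by applying $k\mapsto\tilde k$ to the entries of
$$M(t)=\begin{pmatrix}t^2&-t\\-t&1\end{pmatrix}.$$
The values of $\Phi$ on $Q$ are real, non-negative and non-zero. Let $\mathcal N$ be the convex cone of measures with $\int\operatorname{tr}(\Phi\,d\mu)=0$. All their atoms are real matrices.

Membership in $\mathcal N$ depends only on the base moments $s$, so the corresponding intervals $E(s)$ consist of real matrices. Their widths $B(s)-A(s)$ therefore have rank at most one. Since widths are superadditive in $s$, all of them annihilate one real vector $h\ne0$. Consequently, $(\int y\,d\mu)h$ is on $\mathcal N$ a linear function of the base moments.

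Put $\ell(t)=N(t)^Th$, and apply this to the atoms $N(t)N(t)^T\delta_{(\gamma(t),y)}$. We see that $y\ell(t)$ and $ty\ell(t)$ are both given by functions in $\mathcal P_{n+2}/w$. Hence there is an $r\in\mathcal P_{n+1}$ with
$$y\,\ell(t)=r(t)/w(t)\quad\text{whenever }(\gamma(t),y)\in\hat Q.\tag{6.1}$$
The atoms $N(i)N(i)^T\delta_x$ with $x\in\hat G_i$ show that $\ell(i)\,d=0$ on $G_i$.

*Step 2.* Suppose $r\in\ell\mathcal P_n$. By Remark 5.2 we may assume $r=0$, so that $\hat\gamma=(\gamma,0)$ lies in $\hat Q$. We may also assume $y=0$ over each pier on which $d=0$.

Suppose $d(x)>0$ at an inner point $x$. Then $\{x\}$ is the active face. By Proposition 5.6, $y=0$ at all extreme points of $\hat Q$ which do not lie over $x$. We may normalize $b(x)=1$. With the data of Lemma 6.2, the functions $g-y$ and $g'-y$ are non-negative on $\hat G'$. Both vanish at the barycenter of $(x,1)$ and $Z\times\{0\}$. This contradicts Lemma 5.5(b).

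If $d=0$ on both piers, then $\hat Q$ is the convex hull of $B'=Q\times\{0\}$ and at most one cap. So $B'$ is a face, and hence a bridge. Otherwise the active face lies in exactly one pier, and $B'=\hat Q$ by Proposition 5.6. The space of affine functions and the space of matching triples then both gain one dimension, so $B'$ is again a bridge of type $(n,w)$.

*Step 3.* Suppose $r\notin\ell\mathcal P_n$. By (6.1), $\ell$ has no zero in $[0,1]$, and we may take it to be a factor. Thus $d=0$ on the curve and on the piers. The triples of type $(n,w)$ form a hyperplane among those of type $(n+1,\ell w)$, and $y$ supplies a triple outside this hyperplane. Once caps are excluded, we therefore know that $B'=\hat Q$ is a bridge of type $(n+1,\ell w)$.

Suppose that there is a cap over $\sigma$, say above its chord. For a principal $k$ of degree $n+1$, let $f\in\operatorname{Aff}(\hat Q)$ be $k/(\ell w)$ on $\hat\gamma$ and constant over each pier. As in Lemma 3.5, the two kinds of principal polynomials of this degree give coefficients of $y$ with opposite signs. Choose $k$ so that this coefficient is positive, and so that its zeros in $(0,1)$ avoid the ends of $\sigma$. Then $f\ge0$ on $B'$ and on the cap, and hence on $\hat Q$.

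Let $p'$ be the barycenter of the zeros of $k$ on $\gamma$. Then $f(p',a(p'))=0$. The point $p'$ is interior to $\operatorname{conv}\gamma([0,1])$, and $d\not\equiv0$ on that set because $r\notin\ell\mathcal P_n$. So $d(p')>0$. By Lemma 5.3, $f$ vanishes at a point strictly inside the chord of the cap, and hence at both ends of the chord. The ends of $\sigma$ must therefore lie in the piers, and in different ones. Thus $k(0)=k(1)=0$, so $n$ is odd and $n\ge3$.

We can now repeat Step 1 with $tM(t)$ in place of $M(t)$. The new function $\Phi$ vanishes only on $G_0$, over which we may assume $y=0$. So $\int y\,d\mu$ is again real on the new cone $\mathcal N$. We obtain (6.1) with some non-zero $\ell'\in\mathcal P_1$ and some $r'\in\mathcal P_{n+1}$. The new cone contains the atoms $N(1)N(1)^T\delta_x$ for all $x\in\hat\sigma$, so $\ell'(1)=0$. Then $r'(1)=0$ and $y\circ\hat\gamma\in\mathcal P_n/w$, a contradiction.

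*Step 4.* In the situation of Step 3, suppose that $\gamma(0)$ is singular in $G_0$. Take the data of Lemma 6.2, and shrink the piers to $G'$ and $F(\gamma(1))$. Choose a principal $k$ of degree $n+1$ with $k(0)\neq0$. Let $f$ be the multiple of $k/(\ell w)$ with $f(0)=1$.

The triples $(f,g,f(1))$ and $(f,g',f(1))$ define distinct non-negative affine functions with the same non-zero coefficient of $y$. Both vanish at the barycenter of the lifts of $Z$ and of the zeros of $k$. This barycenter lies over an interior point of the shrunken bridge, which contradicts Lemma 5.5(b). The end $\gamma(1)$ is treated in the same way. ∎

**Remark 6.4.** Let $x$ be singular in a face $G$. By Propositions 5.6 and 6.3, every point over $x$ is singular in $\hat G$. Hence a bridge with an end that is singular in its pier keeps its type in every succession of interval extensions.

## 7 Characterization of the systems with the interval property

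We first show that cycles of even edges cannot occur.

**Lemma 7.1.** *Let a non-admissible graph $\Gamma'$ arise by a move from an admissible graph $\Gamma$. Then, for $\mathcal H=\mathbb C^2$, the extension $R(\Gamma)\subset R(\Gamma')$ has a section which is not an interval.*

*Proof.* The move gives an edge $e$ an even degree $2k+2$, and the ends $v_0,v_1$ of $e$ are joined in $\Gamma$ by a path $T$ of even edges. Let $w$ be the new denominator of $e$. Let $\tau$ have unit masses at $k$ distinct inner points $t_i$ of $e$, and put $\pi=\prod_i(t-t_i)$. As the additional function we may take $y=t(1-t)\pi^2/w$ on $e$ and $y=0$ elsewhere.

Let $\rho$ have unit masses at $n_{e'}/2$ distinct inner points of each edge $e'$ of $T$. For $c=(c_0,c_1)\in\mathbb R^2$, put
$$\rho_c=\rho+(1-c_0)\delta_{v_0}+(1-c_1)\delta_{v_1},\qquad
\mu_c=\tau I+\begin{pmatrix}1&0\\0&c_0\end{pmatrix}\delta_{v_0}+\begin{pmatrix}1&1\\1&1+c_1\end{pmatrix}\delta_{v_1}.$$
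The measure $\mu_c+\rho_c\varepsilon_2\varepsilon_2^*$ does not depend on $c$. Let $s$ be its moment map on $R(\Gamma)$. Let $\Delta$ be the convex set of all $c\ge0$ for which $\rho_c$ is a positive functional on $R(T)$.

By Remark 3.2, a measure on $\Gamma'$ representing $s$ is carried by $e\cup T$, and its $(1,1)$ entry is carried by $e$. So it has the form $\mu+\rho'\varepsilon_2\varepsilon_2^*$, with $\mu$ on $e$ and $\rho'$ on $T$. Testing with functions which vanish on $e$, we get $\rho'=\rho_c$ on $R(T)$ for some $c$. Then $\mu$ and $\mu_c$ agree on $R(\Gamma)$, and the numerators $t\pi^2$ and $(1-t)\pi^2$ give $c\ge0$. Conversely, every $c\in\Delta$ and every such $\mu$ occur.

A greatest element of $E(s)$ would therefore be the greatest of the matrices $B_c$, $c\in\Delta$, where $B_c$ is the upper endpoint of the section belonging to $\mu_c$ on the single edge $e$. By Theorem 4.1,
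$$h^*B_ch=\min\Big\{\sum_x p(x)^*\mu_c(\{x\})p(x)/w(x):p\in\mathcal P_{k+1}\otimes\mathbb C^2,\ (\lambda_-\otimes I)p=h\Big\}.$$
By Lagrange interpolation, the values of $p$ at the $k+2$ nodes $x$ are free, and $\lambda_-$ is a combination of them with non-zero coefficients. Hence $B_c$ is not invertible if $c_0c_1=0$. Otherwise,
$$B_c^{-1}=C+\frac{\theta_0}{c_0}\,\varepsilon_2\varepsilon_2^*+\frac{\theta_1}{c_1}\,(\varepsilon_2-\varepsilon_1)(\varepsilon_2-\varepsilon_1)^*,$$
where $C$ and $\theta_0,\theta_1>0$ do not depend on $c$. The two vectors in this formula are independent. So if $B_c$ is greatest, then $c$ dominates, in both coordinates, every positive pair in $\Delta$. In particular, $c\ge(1,1)$.

The functions in $R(T)$ with double zeros on the support of $\rho$ are the multiples of one non-negative function, which is positive at all vertices. Testing $\rho_c$ with it gives $c=(1,1)$. For the same reason, $\rho+\delta_{v_1}$ is positive on every non-zero non-negative function in $R(T)$. Hence $(1+\epsilon,0)\in\Delta$ for some $\epsilon>0$. By convexity, $(1+\epsilon/2,1/2)\in\Delta$, a contradiction. ∎

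Given a system, let $Q_m$ be the convex hull of $\{(u_1(x),\dots,u_m(x)):x\in X\}$. We can now prove the main result.

**Theorem 7.2.** *For a complete system, the following statements are equivalent:*

*(i) It has the interval property for $\mathbb C^2$.*

*(ii) It has the interval property for every Hilbert space.*

*(iii) It is a graph system.*

*The same holds if, instead of completeness, the extreme points of each $Q_m$ are assumed to form a closed set.*

*Proof.* Theorem 4.1 shows that (iii) implies (ii), and (ii) contains (i). Assume (i). The space $U_m$ is order isomorphic to $\operatorname{Aff}(Q_m)$. By Remark 2.2, each $Q_{m+1}$ is an interval extension of $Q_m$, and $d\not\equiv0$ by linear independence.

Suppose that $\Gamma=\Gamma_m$ has been constructed. Then $Q=Q_m$ is the convex hull of $\Gamma$. By Remark 3.2, each edge spans a bridge with one-point piers, and the extreme points of $Q$ are the points of $\Gamma$. It suffices to show that $\hat Q=Q_{m+1}$ arises by a move, since admissibility then follows from Lemma 7.1.

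*Case 1: some edge $e$ is raised.* The active face lies in $\operatorname{conv}e$. By Proposition 6.3, there is no cap and $d=0$ on $\Gamma$. If a second edge were raised, the active face would lie in the convex hull of at most two common vertices. But $d=0$ there by Proposition 5.6. So $\hat Q$ is the convex hull of the lift of $\Gamma$, on which only $e$ changes its type. This is a raising.

*Case 2: no edge is raised, and $d=0$ on $\Gamma$.* Then $y$ restricts to an element of $R(\Gamma)$, and we may assume $y=0$ over $\Gamma$. By Proposition 5.6 there is a cap, say in $\{y\ge0\}$, over a segment $[x_0,x_1]$ with $x_0,x_1\in\Gamma$. If both points are vertices, this is an insertion.

Suppose instead that $x_0$ is the inner point $t_0$ of an edge $e$ of type $(n,w)$. We construct non-negative $g,g'\in R(\Gamma)$ which differ on $e$, but are equal and positive at $x_0$ and at $x_1$. They will have a finite set $Z$ of common zeros such that the face generated by $Z\cup\{x_0,x_1\}$ contains $e$.

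- If $x_1\notin e$, extend the functions constructed on $e$ in the proof of Lemma 6.2. Then adjust their values at $x_1$ by adding non-negative functions with zero set $e$.
- If $x_1$ is the point $t_1$ of $e$, choose a principal $k$ of degree $n-2$ with $k(t_0)k(t_1)\ne0$. Let $Z$ be its zero set, and extend $k/w$ and $k\,(1+(t-t_0)(t-t_1))/w$.

Let $c>0$ be maximal with $g-cy\ge0$ on the cap. Then $g-cy$ and $g'-cy$ are non-negative on $\hat Q$. Both vanish on $Z\times\{0\}$ and at a point over the open segment $(x_0,x_1)$. Lemma 5.5(b), applied to the barycenter of these points, gives a contradiction.

*Case 3: no edge is raised, and $d(v)>0$ for some $v\in\Gamma$.* By Proposition 6.3, $v$ is a vertex. It is the active face, so there is no cap and $d=0$ on $\Gamma\setminus\{v\}$. Let $[v',v'']$ be the segment over $v$. Then $\hat Q$ is the convex hull of $v'$, $v''$, the lifted edges and the lifts of the other vertices. If every lifted edge at $v$ ends at $v'$ or $v''$, this is a splitting.

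Suppose that a lifted edge, of type $(n,w)$, ends strictly between $v'$ and $v''$. Then the extreme points of $Q_{m+1}$ do not form a closed set. Moreover, this end is singular in the pier $[v',v'']$. By Remark 6.4, the edge lifts to a bridge of type $(n,w)$ in every later $Q_j$, and its inner points have unique lifts. Take $n+2$ inner points. Being extreme, they are images of points of $X$. On these $n+2$ points each $U_j$ has dimension at most $n+1$, so the system is not complete. Thus either hypothesis excludes this situation. ∎

**Example 7.3.** The hypotheses cannot both be omitted. Let $X$ consist of $[0,1]$ and two isolated points. Let $(u_1,u_2,u_3)$ be $(t,t^2,0)$ on $[0,1]$ and $(0,0,\pm1)$ at the two points. Given $s_0,s_1,s_2$, the possible masses at $0$ of a measure on $[0,1]$ form an interval $[0,S]$, by Theorem 4.1 for a splitting. Hence
$$E(s)=\{M'-M'':M',M''\ge0,\ M'+M''\le S\}=[-S,S],$$
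and the system has the interval property. It is not a graph system, because the extreme points of $Q_3$ do not form a closed set. We do not classify the incomplete systems of this kind.

No such hypothesis is needed for Markov systems, or for power moments on compact subsets of $\mathbb R$.

**Corollary 7.4.** *Let $\kappa\ge2$, and let $u_1$ be injective with minimum $0$ and maximum $1$. The system has the interval property for $\mathbb C^2$ if and only if $u_1(X)=[0,1]$ and, in the variable $t=u_1$, there are factors $\ell_j$ with $U_m=\mathcal P_m/(\ell_2\cdots\ell_m)$ for all $m$.*

*Proof.* Sufficiency follows from Theorem 4.1. Conversely, $d=0$ at the ends of $Q_1$, so $Q_2$ is a cap by Proposition 5.6. Its arc consists of extreme points, and by injectivity it is the whole image of $X$. By Proposition 6.3 and linear independence, this bridge is raised at every further step. ∎

## 8 Canonical moments of measures

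For a complete system, a measure is determined by its moments. Theorem 4.3 thus takes the following form.

**Theorem 8.1.** *For a complete graph system, passing to canonical moments is a bijection from the set of all $\mathcal H$-measures on $X$ onto $\mathcal E_\kappa(\mathcal H)$.*

It remains to find the spaces on which such systems exist. They turn out to be those introduced by Thomassen and Vella [20], see also [7].

**Definition 8.2.** The space $X$ is *graph-like* if it is the union of a compact totally disconnected set $V$ and at most countably many arcs. The arcs meet $V$ exactly in their ends and are pairwise disjoint outside $V$. If there are infinitely many, their diameters tend to zero.

Compact subsets of $\mathbb R$, the circle and finite graphs are graph-like. A compact subset of $\mathbb R^n$, $n\geq2$, with interior points is not.

**Theorem 8.3.** *The space $X$ carries a complete system with the interval property for $\mathbb C^2$, or equivalently for every Hilbert space, if and only if $X$ is graph-like.*

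*Proof.* Let $X$ be graph-like, and parametrize its arcs by $[0,1]$. Consider a finite partition of $V$ into clopen cells, together with degrees $n_i\ge1$ for the arcs. We require that almost all $n_i$ equal $1$, and that arcs with $n_i\ge2$ join different cells. Let $U$ consist of the functions which are constant on cells and lie in $\mathcal P_{n_i}$ on the $i$th arc. They are continuous, since only finitely many arcs join different cells. The space $U$ is order isomorphic to $R(\Gamma)$, where the vertices are the cells and the edges are the arcs with $n_i\ge2$.

Start with one cell and all degrees equal to $1$. At each stage, either split a cell or increase one degree twice in succession. There is never more than one even edge, so we obtain a graph system. Arrange that the mesh of the partitions tends to zero and that every degree tends to infinity. A signed measure annihilating the system annihilates all polynomial multiples of $t(1-t)$ on each arc. So it is carried by $V$, where it vanishes on all clopen sets. Thus the system is complete.

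Conversely, by Theorem 7.2 we are given a complete graph system. Let $V$ be the inverse limit of the vertex sets of the graphs $\Gamma_m$. Every edge persists after its insertion and has two distinct ends in $V$. Each point of $V$ or of an edge defines a state on $\bigcup_mU_m$, and hence on $C(X,\mathbb R)$. This state is extreme on $U_m$ for all large $m$, so it is a point evaluation. In this way $V$ and the edges are embedded in $X$. Their union is dense, because every function in $\bigcup_mU_m$ attains its maximum on it.

Consider a sequence of distinct edges whose ends converge to $x$ and $x'$. Each $f\in\bigcup_mU_m$ is linear on almost all of these edges. So points on them with parameters tending to $t$ converge, as states, to $(1-t)\delta_x+t\delta_{x'}$. Since $X$ is compact, this limit is a point evaluation, and $t=1/2$ gives $x=x'$. It follows that the diameters of the edges tend to zero. The union of $V$ and the edges is therefore closed and equals $X$. ∎

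## 9 Interrelations with the approach of Fritzsche, Kirstein, and Mädler

Let $X=[\alpha,\beta]$, $\eta=\beta-\alpha$ and $u_j(x)=(-x)^j$. The signs reproduce the convention of [10], where moments of even order are measured from the lower endpoint and moments of odd order from the upper one. For this system the parameter set can be described without reference to the moments.

**Proposition 9.1.** *For every Hilbert space, $\mathfrak d_0=\eta\,\mathfrak e_0$ and*
$$\mathfrak d_k=\eta\,\mathfrak d_{k-1}^{1/2}\,\mathfrak e_k(I-\mathfrak e_k)\,\mathfrak d_{k-1}^{1/2}\qquad(k\ge1).$$

*Proof.* The first formula is clear. Put $t=(x-\alpha)/\eta$, and let $L$ be integration against a representing measure. For $k\ge1$, the space $W(\Gamma_k)$ consists of the pairs $(p_1,p_2)$ of Notation 3.4 with $n=k$ and $w=1$. If $\nu$ is the coefficient of $t^k$, then $\lambda_+$ and $\lambda_-$ are the highest admitted coefficients of $p_1$ and $p_2$.

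Denote the corresponding operators $S_+,S_-$ by $A_k,B_k$. By (3.1), $\eta^kA_k$ and $\eta^kB_k$ are, in some order,
$$\mathfrak d_{k-1}^{1/2}\,\mathfrak e_k\,\mathfrak d_{k-1}^{1/2}\quad\text{and}\quad\mathfrak d_{k-1}^{1/2}(I-\mathfrak e_k)\,\mathfrak d_{k-1}^{1/2}.$$
Map $W(\Gamma_k)$ into $W(\Gamma_{k+1})$ by
$$(p_1,p_2)\mapsto\begin{cases}(p_1+(1-t)p_2,\ p_1-tp_2),&k\text{ even},\\(tp_1+(1-t)p_2,\ p_1-p_2),&k\text{ odd}.\end{cases}$$
This map is injective and preserves products. Both highest coefficients of the image equal $\lambda_+(p_1)-\lambda_-(p_2)$, so its range is the hyperplane $\{\lambda_+=\lambda_-\}$. Hence
$$\langle(A_{k+1}+B_{k+1})h,h\rangle=\inf\{\langle A_kh_1,h_1\rangle+\langle B_kh_2,h_2\rangle:h_1-h_2=h\}.$$
Put $g=\mathfrak d_{k-1}^{1/2}h$, and let $z$ run through the range of $\mathfrak d_{k-1}^{1/2}$. Completing the square gives
$$\langle\mathfrak d_kh,h\rangle=\eta\inf_z\big(\|z-(I-\mathfrak e_k)g\|^2+\langle\mathfrak e_k(I-\mathfrak e_k)g,g\rangle\big).$$
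The vector $(I-\mathfrak e_k)g$ lies in the closure of that range, and the assertion follows. ∎

For matrices, the identity for $A_{k+1}+B_{k+1}$ is the parallel sum formula of [9, Thm. 10.14]. Since $\mathfrak e_k(I-\mathfrak e_k)=\mathfrak e_k^{1/2}(P_{k-1}-\mathfrak e_k)\mathfrak e_k^{1/2}$, the set $\mathcal E_\kappa(\mathbb C^q)$ is the parameter set of [10]. Theorems 4.3 and 8.1 therefore contain [10, Thms. 6.30 and 8.2].

## Appendix A. Some facts from operator theory

**Lemma A.1** (Arveson's extension theorem and the Riesz representation, see [18, Chs. 3, 4, 7]). *Let $U\subset C(X,\mathbb R)$ be a subspace containing $1$. A linear map $L$ from $U$ to the Hermitian operators is a moment map if and only if $[L(f_{ij})]\ge0$ for every pointwise non-negative matrix $[f_{ij}]$ with entries in $U+iU$.*

**Lemma A.2** (see [6]). *Let $D\ge0$, and let $P$ be the orthogonal projection onto the closure of its range. Then $T\mapsto D^{1/2}TD^{1/2}$ maps $[0,P]$ bijectively onto $[0,D]$.*

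**Lemma A.3** (shorted operators, see [16, 1]). *Let $H$ be a bounded Hermitian form on $\mathcal K\oplus\mathcal H$. Suppose that $S[h]=\inf_kH[k\oplus h]$ satisfies $S[h]\ge-c\|h\|^2$ for some $c$. Then $S$ is the quadratic form of a bounded Hermitian operator.*

This is the usual statement, applied to the non-negative form $H[k\oplus h]+c\|h\|^2$.
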